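\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\qed}{\hfill$\Box$}
\def\proof{\noindent{\it Proof. }}
\def\rr{{\bf R}}
\def\zz{{\bf Z}}
\def\cala{{\cal A}}
\def\calc{{\cal C}}
\def\calh{{\cal H}}
\def\eps{\epsilon}
\def\supp{\hbox{supp}\,}
\def\re{\hbox{Re}\,}

\begin{document}

\title{Kaleidoscopic partitions with arbitrary proportions and functions
equidistributed on all translates of a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\begin{definition}\label{kal}
Let $K\subset\rr^d$ be a convex body, and let $p_1,\dots,p_q$ be positive
numbers with sum 1. A partition of $\rr^d$ into measurable sets
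$E_1,\dots,E_q$ is {\em kaleidoscopic} for $K$, with {\em proportions}
$p_1,\dots,p_q$, if
\[
|E_i\cap(K+x)|=p_i|K|\quad\hbox{for all }x\in\rr^d,\ 1\leq i\leq q.
\]
\end{definition}

The name is due to Protasov; for the discrete counterpart of this notion see
\cite{BPPS}. In 2015 Banakh and Protasov \cite{BP} asked whether the unit disc
has a kaleidoscopic partition with proportions $\frac12,\frac12$. We will be
concerned with the general form of their question.

\begin{problem}\label{prob}
Which proportions occur in kaleidoscopic partitions for the Euclidean ball in
$\rr^d$, or for another given convex body?
\end{problem}

If $K$ tiles $\rr^d$ with a lattice, then every partition periodic with
respect to that lattice is kaleidoscopic, so that all proportions occur. The
chessboard examples for the square given in \cite{BP} are of this kind. This
construction is not available for curved bodies. It is also easy to replace
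the sets $E_i$ by functions with values in $[0,1]$: if $\xi$ is a real zero of
the Fourier transform of $1_K$, then $\cos(\xi\cdot x)$ has integral zero over
each translate of $K$. For the disc this is Chakalov's example in the Pompeiu
problem \cite{Ch}, and there is an extensive theory of functions with zero
integrals over balls of a fixed radius \cite{V}. That theory is linear, and we
know of no published result that produces characteristic functions when $K$
is smooth.

Throughout the paper, {\em $K\subset\rr^d$ is a convex body, symmetric about
the origin, whose boundary is $C^\infty$ and has everywhere positive Gaussian
curvature}. Our main theorem solves Problem \ref{prob} for all such bodies in
dimensions $d\geq3$. In fact, one function yields all proportions at once.

\begin{theorem}\label{main}
Let $d\geq3$. There is a Borel function $\Phi:\rr^d\to[0,1]$ which is
uniformly distributed on every translate of $K$, that is,
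\[
|\{y\in K+x:\ \Phi(y)\in A\}|=|A|\,|K|
\]
for all $x\in\rr^d$ and all Borel sets $A\subset[0,1]$.
\end{theorem}

Taking preimages of intervals, we obtain the following.

\begin{corollary}
If $d\geq3$, then $K$ has kaleidoscopic partitions with any number of parts
and any proportions. In particular, for each $p\in(0,1)$ there is a Borel set
in $\rr^3$ which occupies exactly the fraction $p$ of every unit ball.
\end{corollary}

In the plane our argument applies only to two equal parts. It does so for
every $K$ as above, including the disc considered in \cite{BP}.

\begin{theorem}\label{plane}
If $d=2$, then $K$ has a kaleidoscopic partition with proportions
$\frac12,\frac12$.
\end{theorem}

We do not settle whether other proportions occur in the plane; see the remark
at the end of Section \ref{sec-exchange}.

The proof starts from constant functions and repeatedly adds rapidly
oscillating functions with zero integrals over the translates of $K$. The
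energy of such a function cannot be localized: it recurs along infinite
progressions $x+2u\zz$, $u\in\partial K$. We therefore keep track of the energy
still to be added as a positive superposition of these progressions, and the
main point is to restore this representation after each step. The general
scheme of adding oscillations and concluding by Baire category is that of
convex integration, as in \cite{DS}; compare also Aleksandrov's construction
of inner functions \cite{Al}. The stopping argument in Section
\ref{sec-sat} imitates a standard martingale moment estimate.

\section{Preliminaries}

Let $U=\partial K$, and let $\|\cdot\|$ be the norm with unit ball $K$. For
$u\in U$ let $n(u)$ be the normal vector at $u$ with $n(u)\cdot u=1$. The
measure $du$ on $U$ is defined by $dx=s^{d-1}ds\,du$ for $x=su$, $s>0$. Put
\[
\rho(x)=(1+|x|)^{1-d},
\]
and note that $\rho^{5/2}$ is integrable for every $d\geq2$. We write $\cala$
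for the Wiener algebra of functions $g(x)=\int\hat g(\xi)e^{i\xi\cdot x}d\xi$,
with the norm $\|g\|_\cala=\|\hat g\|_1\geq\|g\|_\infty$. The {\em weak}
topology on bounded functions will mean the weak* topology of $L^\infty$. An
estimate containing the exponent $N$ holds for every $N$.

We recall two standard consequences of the method of stationary phase; see
\cite{Herz} and \cite[Section 7.7]{Hor}. First, for large $\tau$,
\[
\int_Ke^{i\tau n(u)\cdot x}dx=\re\big(e^{i\tau-i\pi(d+1)/4}A(\tau,u)\big),
\]
where $A$ is a classical symbol in $\tau$ of order $-(d+1)/2$, smooth in $u$,
with positive principal part. The solution of $\tau+\arg A(\tau,u)=\lambda$ has
the form $\tau=\lambda+\delta(\lambda,u)$, with $\delta$ a symbol of order
$-1$. Let $\Lambda$ consist of all sufficiently large numbers in
$\pi(d-1)/4+\pi\zz$. For $\lambda\in\Lambda$ the Fourier transform of $1_K$
then vanishes on the symmetric hypersurface
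\[
\xi_\lambda(u)=(\lambda+\delta(\lambda,u))\,n(u),\quad u\in U.
\]
After division by $\lambda$, this is an $O(\lambda^{-2})$ perturbation in
$C^\infty$ of the boundary of the polar body of $K$. It is thus positively
curved, and its support function satisfies
$\Psi_\lambda(x)=\lambda\|x\|+O(\lambda^{-1})$ in $C^\infty(U)$.

Second, there is a smooth function $\Gamma>0$ on $U$ such that, for
$a\in C^\infty(U)$ and $x$ outside a fixed neighbourhood of 0,
\begin{multline}\label{e.sp}
\lambda^{\frac{d-1}2}\int_U a(u)\Gamma(u)e^{ix\cdot\xi_\lambda(u)}du\\
=\|x\|^{-\frac{d-1}2}\sum_\pm e^{\pm i(\Psi_\lambda(x)-\pi(d-1)/4)}
\Big(a\big(\pm x/\|x\|\big)+r_\pm(x)\Big).
\end{multline}
Here the derivatives of $r_\pm$ of order $l\geq0$ are
$O(\lambda^{-1}|x|^{-l})$, and they are $O((\lambda|x|)^{-N})$ outside any
fixed conic neighbourhood of $\pm\supp a$. Each constant is bounded by a
multiple of a $C^k$ norm of $a$.

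Let $\calh$ be the space of real functions which are finite sums of integrals
as in (\ref{e.sp}), with $\lambda\in\Lambda$. It is translation invariant.
Each $h\in\calh$ satisfies $h^2=O(\rho)$ and has integral zero over every
translate of $K$.

The next lemma uses the decomposition into sectors from \cite{SSS}.

\begin{lemma}\label{dyadic}
Let $\Psi$ be real and homogeneous of degree 1, with derivatives of order at
most $d+2$ bounded by $y$ on the unit sphere. Let $\sigma$ be supported in
$R\leq|x|\leq4R$, with derivatives of order $l\leq d$ bounded by $R^{-l}$. Then
$\|e^{i\Psi}\sigma\|_\cala\leq C(1+yR)^{(d-1)/2}$.
\end{lemma}

\proof
Split $\sigma$ smoothly into $O(\theta^{1-d})$ pieces supported in sectors of
angle $\theta=(1+yR)^{-1/2}$. On a sector with axis $v$, factor out
$e^{i\nabla\Psi(v)\cdot x}$ and rescale the
$R\times\theta R\times\dots\times\theta R$ box containing the support to the
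unit cube. The resulting function is bounded in $C^d$, hence in $\cala$.
Modulations and affine changes of variable preserve the norm of $\cala$.
\qed

\bigskip

Let $\ell(x,u)$ be the distance from the origin to the line $x+\rr u$.

\begin{definition}
A {\em weight} is a smooth real function $m$ on $\rr^d\times U$ such that
$m(x+2u,u)=m(x,u)$, and $m(x,u)$ converges uniformly to a smooth function
$\nu(u)$, its {\em limit}, as $\ell(x,u)\to\infty$. A weight is
{\em positive} if $\inf m>0$. It is {\em compact} if it is nonnegative and
vanishes for large $\ell(x,u)$.
\end{definition}

Thus a weight is a function of the progression $x+2u\zz$ and of $u$. We define
\[
Bm(x)=\int_Um(x,u)\,du,\qquad S\phi(x,u)=\sum_{j\in\zz}\phi(x+2ju,u),
\]
where $\phi$ may be independent of $u$. If $m$ has limit $\nu$, then
$m(x,\cdot)\to\nu$ in $L^1(U)$ as $|x|\to\infty$. Fix a nonnegative
$\vartheta\in C_c^\infty(\rr)$ with $\sum_j\vartheta(y+2j)=1$. The {\em mass}
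of a compact weight $\mu$ is
$[\mu]=\iint\mu(x,u)\vartheta(x\cdot n(u))\,dx\,du$. We have $Bμ=O(\rho)$ and
\begin{equation}\label{e.mass}
\int\phi\,B\mu\,dx=[\mu\,S\phi],\qquad
\int_QB\mu\,dx\leq C_Q[\mu]
\end{equation}
for each ball $Q$, where $C_Q=\sup S1_Q$.

Let $b(s,u)\geq0$ be smooth, 2-periodic in $s$, and zero for $s$ near 0. The
{\em sheet} with {\em profile} $b$ and {\em focus} $o\in\rr^d$ is the function
\[
P(o+su)=s^{1-d}\big(b(s,u)+b(-s,-u)\big),\quad s>0,\ u\in U.
\]
It is smooth and $O(\rho)$, and
\begin{equation}\label{e.sheet}
\int\phi P\,dx=\int_U\int_0^2b(s,u)\,S\phi(o+su,u)\,ds\,du.
\end{equation}

\begin{lemma}\label{sheets}
(i) Every sheet belongs to $\cala$, and is a limit in $\cala$ of functions
$B\mu$ with $\mu$ compact.

(ii) Let $\mu$ be compact and $\eta>0$. There are sheets $P_1,\dots,P_L$ with
\[
\Big\|B\mu-\sum P_i\Big\|_\cala<\eta,\qquad
\Big|B\mu-\sum P_i\Big|\leq\eta\rho,\qquad P_i\leq\eta,
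\]
whose profiles and foci satisfy $b_i(s,u)=0$ whenever $\mu(o_i+su,u)=0$.
\end{lemma}

\proof
(i) Expand $b$ in a Fourier series in $s$ and apply Lemma \ref{dyadic} on
dyadic shells about the focus. The shell of radius $R$ contributes
$O(R^{-(d-1)/2})$. Hence $\|P\|_\cala$ is bounded by a multiple of a $C^k$
norm of $b$, uniformly over profiles vanishing on a fixed neighbourhood of
$s=0$. If $\psi\geq0$ is a test function, then $P*\psi=B\mu$ for the compact
weight $\mu(x,u)=\int\psi(x-o-su)b(s,u)\,ds$. Let $\psi$ run through an
approximate identity.

(ii) Choose a smooth 2-periodic $\omega\geq0$, zero near 0, with
$\int_0^2\omega=1$. Let $P_o$ be the sheet with focus $o$ and profile
$\mu(o+su,u)\vartheta(o\cdot n(u))\omega(s)$. It is zero for large $|o|$. Since
$\int\vartheta(y-s)\omega(s)ds=1$ for all $y$, we get from (\ref{e.sheet}) that
$B\mu=\int P_o\,do$. The map $o\mapsto P_o$ is continuous in $\cala$ by the
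bound in (i), and also in the norm $\sup|P|/\rho$. A fine Riemann sum has the
required properties.
\qed

\begin{definition}
A function is {\em good} if it can be written as $Bm+c+g$, where $m$ is a
positive weight, $c$ is a constant, and $g\in\cala$ is real with
$\|g\|_\cala<c$.
\end{definition}

A good function has positive infimum. By Lemma \ref{sheets}(i), the sum of a
good function and a sheet is good.

\begin{lemma}\label{small-c}
In the representation of a good function, $c$ may be taken arbitrarily small.
\end{lemma}

\proof
Let $0<c'<c-\|g\|_\cala$. Choose a real $g_1$ with
$\hat g_1\in C_c^\infty(\rr^d\setminus\{0\})$, $\|g-g_1\|_\cala<c'$ and
$\|g_1\|_\cala<c-c'$. With $\delta_0$ denoting the Dirac measure, the function
$Y(\xi)=\int_U\delta_0(\xi\cdot u)du$ is smooth and positive for $\xi\neq0$.
Put
\[
m_1(x,u)=\int\frac{\hat g_1(\xi)}{Y(\xi)}\,e^{i\xi\cdot x}\,
\delta_0(\xi\cdot u)\,d\xi.
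\]
This is a weight with limit 0, and $Bm_1=g_1$. Taking absolute values inside
the integral bounds $|m_1|$ by a continuous function of $u$ with integral
$\|g_1\|_\cala$. So there is a smooth $\nu_1(u)\geq|m_1|$ with
$\int\nu_1=c-c'$, and $Bm+c+g=B(m+m_1+\nu_1)+c'+(g-g_1)$.
\qed

\begin{definition}
Let $f=(f_1,\dots,f_q)$, where $f_i\in\frac1q+\calh$ and $\sum f_i=1$. If
$d\geq3$, we call $f$ {\em admissible} when all products $f_if_j$,
$1\leq i\leq j\leq q$, are good. If $d=2$, we call $f$ admissible when $q=2$
and $f_1f_2$ is good.
\end{definition}

The components of an admissible $f$ all have the same sign at each point, so
they are positive. The constant pair $(\frac12,\frac12)$ is admissible. We will
deduce Theorems \ref{main} and \ref{plane} from the following statement.

\begin{theorem}\label{saturation}
Let $f$ be admissible, $i\neq j$, $\eta>0$, and let $Q$ be a ball centred at 0.
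Then every weak neighbourhood of $f$ contains an admissible $f'$ with
$\int_Qf_i'f_j'<\eta$.
\end{theorem}

In its proof we add functions $w\in\calh$ such that $w^2$ is, on average, a
given sheet. The resulting oscillation of the products $f_if_j$ will be taken
up by weights in other directions. Fix a closed set $\Omega=-\Omega\subset U$
and $0<\gamma\leq1$. An {\em absorber of level $\gamma$} is a pair
$(\alpha,\beta)$, where $\alpha\geq0$ is a weight vanishing for
$u\notin\Omega$, the function $\beta:\rr^d\to[0,1]$ is smooth, and one of the
following holds:

\smallskip
(I) $\alpha$ is compact, $\beta$ has compact support, and $B\alpha\geq\gamma$
on $\supp\beta$;

\smallskip
(II) $1-\beta$ has compact support and $B\alpha\geq\gamma$ on $\rr^d$. Moreover,
if $\nu$ is the limit of $\alpha$, then $\alpha=0$ where $\nu=0$, while
elsewhere $\alpha/\nu$ has positive infimum and tends to 1 uniformly as
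$\ell\to\infty$.

\begin{theorem}\label{exchange}
There are $c_0,C_0>0$, depending only on $K$, with the following property. Let
$P\leq c_0\gamma^2$ be a sheet with profile $a^2$, where $a$ is real, smooth,
2-periodic in $s$, and zero for $u$ near $\Omega$. Suppose that we are given
finitely many absorbers $(\alpha,\beta)$ of level $\gamma$, each with its own
$\eps\in\{0,\pm1\}$ and $F\in\rr+\calh$, $|F|\leq3$. If $d=2$, assume that
$F\in\calh$. Then there are $w_n\in\calh$ such that
\begin{equation}\label{e.w}
\sup_{n,x}\frac{w_n^2}{\rho}<\infty,\qquad w_n\to0\hbox{ weakly},\qquad
w_n^2\leq C_0P+o(1)\hbox{ uniformly},
\end{equation}
and for each given absorber there are absorbers $(\alpha_n,\beta)$ of the same
type, of level $\gamma/2$, such that
\begin{equation}\label{e.alpha}
B\alpha_n-B\alpha-\beta\big(Fw_n+\eps(w_n^2-P)\big)\to0\hbox{ in }\cala.
\end{equation}
For type (I), the left side of (\ref{e.alpha}) divided by $\rho$ tends to 0
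uniformly, and $[\alpha_n]\to[\alpha]$.
\end{theorem}

\section{Proof of Theorems \ref{main} and \ref{plane}}

In this section we take Theorem \ref{saturation} for granted. The condition
\begin{equation}\label{e.min}
\int_Q\min(f_i,f_j)<\eta
\end{equation}
is weakly open, because the integral is the infimum of
$\int_Ef_i+\int_{Q\setminus E}f_j$ over $E\subset Q$. Since
$\min(f_i,f_j)\leq\sqrt{f_if_j}$, we may apply Theorem \ref{saturation} to the
pairs $i<j$ one after another. It follows that every admissible $f$ is a weak
limit of admissible vectors satisfying (\ref{e.min}) for all $i\neq j$.

Let $d=2$. The weak closure of the admissible pairs is compact and metrizable,
and (\ref{e.min}) defines a dense open subset of it. By Baire's theorem it
contains an $f$ with $\min(f_1,f_2)=0$ almost everywhere. Then $f_1$ and $f_2$
are the characteristic functions of complementary sets. The equations
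$\int_{K+x}f_i=|K|/2$ are preserved by weak limits, and Theorem \ref{plane}
follows.

Now let $d\geq3$. Consider the measurable families $(\nu_x)_{x\in\rr^d}$ of
probability measures on $[0,1]$, with the topology given by the functionals
$\int\phi(x)\int\psi\,d\nu_x\,dx$ for $\phi\in L^1(\rr^d)$ and
$\psi\in C[0,1]$. This space of Young measures is compact and metrizable. To an
admissible $f$ we associate the family in which $\nu_x$ has density $qf_i(x)$
on $[\frac{i-1}q,\frac iq]$. Let $X$ be the closure of these families, over
all $q$. Every element of $X$ satisfies
\begin{equation}\label{e.young}
\int_{K+x}\int\psi\,d\nu_y\,dy=|K|\int_0^1\psi,
\qquad x\in\rr^d,\ \psi\in C[0,1].
\end{equation}

Let $X(Q,\eta)$ consist of those elements of $X$ for which there is a simple
function $t(x)$ with $\int_Q\int|z-t(x)|\,d\nu_x(z)\,dx<\eta$. This set is
open. To see that it is dense, observe that if $f$ is admissible, then so is
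$\frac12(f_1,f_1,\dots,f_q,f_q)$, and the two vectors give the same family.
(This is why the squares $f_i^2$ were required to be good.) We may therefore
assume that $1/q<\eta/2$. If $t(x)=i/q$, where $f_i(x)$ is a largest component
of $f(x)$, then
\[
\int|z-t(x)|\,d\nu_x(z)\leq\frac1q+\sum_{j<k}\min(f_j(x),f_k(x)).
\]
Increasing $q$ until also $|Q|/q<\eta/2$, we obtain the density from the first
paragraph.

By Baire's theorem, some element of $X$ lies in all the sets $X(Q,\eta)$. For
this element $\iint|z-z'|\,d\nu_x\,d\nu_x=0$ almost everywhere. Hence $\nu_x$
is almost everywhere the unit mass at a point $\Phi(x)$, where $\Phi$ is a
Borel function. Now (\ref{e.young}) is the assertion of Theorem \ref{main}.
\qed

\section{Proof of Theorem \ref{exchange}}\label{sec-exchange}

We may assume that the focus of $P$ is 0. For small $\theta>0$ choose smooth
functions $\psi_l\geq0$ on $U$ with $\sum\psi_l^2=1$, each supported in the
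interior of a round double cone $\calc_l$ of angle $\theta$. We do this so that
the overlap of the cones is bounded independently of $\theta$, and we discard
those $l$ for which $a\psi_l=0$. Then $P=\sum P_l$, where $P_l$ has profile
$(a\psi_l)^2$. The angles between the directions in $\calc_l$ and those in
$\Omega$ are bounded below independently of $\theta$.

We will treat the sheets $P_l$ one at a time. Fix $l$ and write
$\calc=\calc_l$. We assume that the current absorbers have level $\gamma/2$
and that the current functions $F$ satisfy
\begin{equation}\label{e.F}
|F|\leq4,\qquad\hbox{and }|F|\leq M_1\rho^{1/2}\hbox{ if }d=2.
\end{equation}
The constants $M,M_1,M_2$ in this section may depend on the data of the
theorem, but not on $\theta$ or $l$. All limits are taken as
$\lambda\to\infty$ in $\Lambda$.

\medskip\noindent{\bf The oscillating function.}
Write $a(s,u)=\sum a_k(u)e^{i\pi ks}$, and define
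\[
W(x)=\sum_{|k|\leq\sqrt\lambda}(\lambda+\pi k)^{\frac{d-1}2}
\int_Ua_k\psi_l\Gamma\,e^{ix\cdot\xi_{\lambda+\pi k}(u)}du,
\qquad w=\sqrt2\,\re W\in\calh.
\]
Suppose that $a=0$ for $|s|\leq s_0$. We claim that $W$ and its derivatives are
$O(\lambda^{-N})$ for $\|x\|\leq s_0$. Indeed, $s=x\cdot n(u)$ then satisfies
$|s|\leq s_0$, and the sum of the integrands is
\[
\psi_l\Gamma e^{i\lambda s}\sum_{|k|\leq\sqrt\lambda}
a_ke^{i\pi ks}H(\lambda+\pi k),\qquad
H(y)=y^{\frac{d-1}2}e^{is\delta(y,u)}.
\]
Since $H$ is a symbol and the $a_k$ decrease rapidly, we may replace $H$ by a
Taylor polynomial at $\lambda$ of high degree and extend the sum to all $k$,
with an error $O(\lambda^{-N})$. What remains is a linear combination of
$s$-derivatives of $a(s,u)$, which vanish. Differentiation in $x$ only replaces
$H$ by another symbol, so the claim is proved.

For $\|x\|\geq s_0/2$ we apply (\ref{e.sp}) to each term. Since
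$\sum\sup|a_k\psi_l|\leq\sum\sup|a_k|$, we find that for large $\lambda$
\begin{equation}\label{e.W}
|W|\leq M\rho^{1/2}\hbox{ in }\calc,\qquad
W=O\big(\lambda^{-N}(1+|x|)^{-N}\big)\hbox{ outside }\calc.
\end{equation}
The second estimate also holds for the derivatives of $W$. As $w$ is bounded
and its spectrum moves off to infinity, $w\to0$ weakly. Furthermore,
\begin{equation}\label{e.WP}
|W|^2\to P_l\hbox{ in }\cala.
\end{equation}
Near the origin this follows from the claim. Elsewhere we multiply out
(\ref{e.sp}) and use Lemma \ref{dyadic} on dyadic shells. The products of terms
with opposite signs are $O((\lambda|x|)^{-N})$ with all derivatives, so they
are negligible. The product of terms with equal signs and indices $k,k'$ has
phase $\pm(\Psi_{\lambda+\pi k}-\Psi_{\lambda+\pi k'})$. On the shell of radius
$R$, its norm is
\[
O\big((1+|k|+|k'|)^{-N}R^{-(d-1)/2}\big)
\]
uniformly in $\lambda$, and it converges in $C^\infty$ to
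\[
\|x\|^{1-d}e^{\pm i\pi(k-k')\|x\|}
(\psi_l^2a_k\overline{a_{k'}})(\pm x/\|x\|).
\]
These limits add up to $P_l$, and (\ref{e.WP}) follows by dominated
convergence.

Now fix one of the absorbers and put
\[
E=Fw+\eps\,\re W^2.
\]
Since $w^2=|W|^2+\re W^2$, we have
\begin{equation}\label{e.E}
Fw+\eps(w^2-P_l)-E\to0\hbox{ in }\cala.
\end{equation}

\begin{lemma}\label{sums}
If $c_0$ and $\theta$ are small enough and $\lambda$ is large, then
$S|E|\leq\gamma/8$ for $u\in\Omega$. For each such $\lambda$ we have $SE\to0$ as
$\ell\to\infty$, uniformly for $u\in\Omega$.
\end{lemma}

\proof
By (\ref{e.WP}), $|E|\leq7\sqrt{c_0}\,\gamma$. By (\ref{e.F}) and (\ref{e.W}),
\begin{equation}\label{e.decay}
|E(x)|\leq M_2/|x|\quad\hbox{in }\calc,
\end{equation}
while the points outside $\calc$ contribute $O(\lambda^{-N}(1+\ell)^{-N})$ to
$S|E|$. Suppose that $x$ and $x+yu$ both lie in $\calc$, with $u\in\Omega$.
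Projecting along the axis of $\calc$, we see that $|y|\leq C\theta|x|$. Thus a
progression through $x$ has at most $C\theta|x|$ other points in $\calc$, all
of size comparable to $|x|$. Consequently
\[
S|E|\leq7\sqrt{c_0}\,\gamma+C\theta M_2+o(1),
\]
which gives the first assertion.

For the second, fix $\lambda$. By (\ref{e.sp}), up to a rapidly decreasing
function, $E$ is for large $|x|$ a finite sum of terms $e^{i\Psi}\sigma$. Here
$\sigma$ is a symbol of order at most $-1$, and $\Psi$ is homogeneous of degree
1 and equals $\pm\lambda\|x\|$ or $\pm2\lambda\|x\|$ up to $O(\sqrt\lambda)$ in
$C^\infty(U)$. The line $x+\rr u$ meets $\calc$ in at most one segment, of
length $O(\ell)$, whose points have size comparable to $\ell$. Since $U$ is
positively curved and $u\notin\calc$, the second derivative of
$j\mapsto\Psi(x+2ju)$ on this segment has absolute value comparable to
$1/\ell$. By van der Corput's second derivative test \cite[Theorem 2.2]{GK},
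the partial sums of $e^{i\Psi(x+2ju)}$ over the segment are $O(\ell^{1/2})$.
Summation by parts now gives $SE=O(\ell^{-1/2})$.
\qed

\bigskip

The Fourier transform of $E$ is a measure whose total variation is at most a
power of $\lambda$. It is supported where $|\xi|$ is comparable to $\lambda$
and the direction of $\xi$ is within $O(\theta)$ of $n(U\cap\calc)$. We now fix
$\theta$ so small that Lemma \ref{sums} applies and that, for some $c>0$,
\begin{equation}\label{e.ns}
|\nabla_U(\xi\cdot u)|\geq c\lambda\quad\hbox{if }u\in\Omega,\
\hbox{dist}(\xi,\supp\hat E)\leq c\lambda.
\end{equation}
This is possible because the tangential gradient $\nabla_U(\xi\cdot u)$
vanishes only when $\xi$ is parallel to $n(u)$.

\begin{lemma}\label{side}
Let $G(x,u)$ be smooth, real, and zero for $u\notin\Omega$.

(i) If $G$ has compact support, then $R=BS(EG)-E\int G\,du$ tends to 0 in
$\cala$, and $R/\rho\to0$ uniformly.

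(ii) If $G$ depends only on $u$ and $\int G\,du=1$, then there are real Schwartz
functions $T_\lambda$ with $\|T_\lambda\|_1\to0$ such that
$B\big(G\,(SE+T_\lambda*SE)\big)=E$.
\end{lemma}

\proof
(i) We have $R(x)=\sum_{j\neq0}\int E(x+2ju)G(x+2ju,u)\,du$. For a given $x$
there are $O(1)$ nonzero terms, and they have $|j|$ comparable to $1+|x|$. The
function $u\mapsto G(x+2ju,u)$ is supported on a set of measure
$O(|j|^{1-d})$, and its derivatives of order $N$ are $O(|j|^N)$. Inserting the
Fourier representation of $E$ and integrating by parts in $u$, we get from
(\ref{e.ns}) that $R=O(\lambda^{-N}\rho)$.

For the estimate in $\cala$, write $G=G'+G''$, where $G'$ is obtained by
smoothly cutting off the Fourier transform $\hat G(\zeta,u)$ to
$|\zeta|\leq c\lambda$. The contribution of $G'$ is
\[
\iint e^{i(\xi+\zeta)\cdot x}\Big(\sum_{j\neq0}\int_U\hat G'(\zeta,u)
e^{2ij(\xi+\zeta)\cdot u}du\Big)d\zeta\,d\hat E(\xi).
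\]
By (\ref{e.ns}) the expression in parentheses is
$O(\lambda^{-N}(1+|\zeta|)^{-d-1})$, so this contribution tends to 0 in
$\cala$. The function $h=EG''$ tends to 0 in the Schwartz class, uniformly in
$u$. By Poisson summation, the Fourier transform of $BSh$ is the measure
\[
\pi\sum_k\int_U\hat h(\xi,u)\,\delta_0(\xi\cdot u-\pi k)\,du,
\]
whose total variation therefore tends to 0. This measure is absolutely
continuous, since the projection $(\xi,u)\mapsto\xi$ of the manifold
$\xi\cdot u=\pi k$ is a submersion almost everywhere. Hence $BSh\to0$ in
$\cala$, and clearly also $\int h\,du\to0$ in $\cala$.

(ii) For $\xi$ as in (\ref{e.ns}), the function
$D(\xi)=\sum_j\int Ge^{2ij\xi\cdot u}du$ differs from 1 by $O(\lambda^{-N})$,
with all derivatives. Let $T_\lambda$ be the convolution kernel of the
multiplier $1/D-1$, times an even cutoff to this region which equals 1 near
$\supp\hat E$. The operator $\phi\mapsto B(G\,S\phi)$ acts on
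$E+T_\lambda*E$ as the multiplier $D$, the sums being absolutely convergent by
Lemma \ref{sums}. This proves (ii).
\qed

\medskip\noindent{\bf The new absorbers.}
For type (I), let $G=\beta\alpha/B\alpha$ and
\[
\alpha'=\alpha+S(EG)=\alpha\,\big(1+S(E\beta/B\alpha)\big).
\]
By Lemma \ref{sums}, $\alpha'\geq\frac34\alpha$, so $\alpha'$ is a compact
weight. By Lemma \ref{side}(i), $B\alpha'-B\alpha-\beta E$ tends to 0 in
$\cala$, and also uniformly after division by $\rho$. Finally,
$[\alpha']-[\alpha]=\int\beta E\to0$.

For type (II), let $\nu$ be the limit of $\alpha$ and put
$G_\infty=\nu/\int\nu$. Note that $\int\nu\geq\gamma/2$. Choose $\ell_0$ so that
$\alpha\geq\nu/2$ for $\ell\geq\ell_0$. The lines with $u\in\Omega$ and
$\ell\leq\ell_0$ meet $\calc$ within a bounded set. Take a test function
$0\leq\phi\leq1$, independent of $\lambda$, which equals 1 on this set and on
$\supp(1-\beta)$. Put
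\[
G=\frac{\beta\phi\,\alpha}{B\alpha}+(1-\phi)G_\infty,\qquad
\alpha'=\alpha+S(EG)+G_\infty\,(T_\lambda*SE).
\]
Then $\int G\,du=\beta$ and $G-G_\infty$ has compact support. The two parts of
Lemma \ref{side} show that $B\alpha'-B\alpha-\beta E\to0$ in $\cala$. By
(\ref{e.W}) and Lemma \ref{sums}, $\alpha'$ is smooth, $\alpha'/\nu\to1$ as
$\ell\to\infty$, and
\[
\alpha'\geq\frac34\alpha-\frac{2\nu}\gamma\Big(S|(1-\phi)E|+o(1)\Big).
\]
For $\ell\geq\ell_0$ the right side is at least $(\frac38-\frac14-o(1))\nu$.
For $\ell\leq\ell_0$ only points outside $\calc$ contribute to the sum, so the
right side is $\frac34\alpha-o(1)\nu$. Thus $\alpha'/\nu$ has positive infimum
when $\lambda$ is large.

\medskip\noindent{\bf Conclusion of the proof.}
Carry out this construction for each $l$ in turn, replacing $\alpha$ by
$\alpha'$ and $F$ by $F+2\eps w$ after each step. Choose each $\lambda$ so large
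that the errors of that step are as small as we please. Let $v$ be the sum of
the functions $w$ constructed so far, and $P'$ the sum of the corresponding
sheets. By (\ref{e.W}), (\ref{e.WP}) and the bounded overlap of the cones,
\[
|v|\leq CM\rho^{1/2},\qquad v^2\leq C_0P'+o(1),
\]
where $C$ and $C_0$ depend only on $K$. By (\ref{e.E}), the total change in
$B\alpha$ is $\beta(Fv+\eps(v^2-P'))$, with the original $F$, up to errors of
the required kind. If $c_0$ is small, this change is less than $\gamma/4$ in
absolute value, and $|v|\leq\frac12$. Hence the absorbers keep level
$\gamma/2$, and (\ref{e.F}) holds at every step with $M_1$ independent of
$\theta$. We take for $w_n$ and $\alpha_n$ the final outcome of the
construction, performed with total errors less than $1/n$.
\qed

\bigskip
{\bf Remark.} The dimension enters through (\ref{e.decay}). If $d=2$ and $F$
has a nonzero constant term, then $E$ decays only like $|x|^{-1/2}$ and $S|E|$
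is unbounded. For two equal parts the only function needed is $F=f_2-f_1$,
which has no constant term.

\section{Proof of Theorem \ref{saturation}}\label{sec-sat}

We may assume that $(i,j)=(1,2)$ and $\eta<1$. It is enough to obtain
$\int_Qf_1'f_2'\leq C\eta$, with $C$ depending only on $Q$ and $K$. For
$v\in\calh$ write $f[v]=(f_1+v,f_2-v,f_3,\dots,f_q)$. By the {\em other
products} we mean the products in the definition of admissibility other than
$f_1f_2$; there are none if $d=2$. Fix a smooth $\Theta:\rr\to[0,1]$ with
$\Theta(y)=1$ for $y\leq\frac12$ and $\Theta(y)=0$ for $y\geq1$. Then
$1-\Theta(y)\leq1-\Theta(y)^2\leq2y$ for $y\geq0$.

\medskip\noindent{\bf Choice of parameters.}
Let $\kappa=1/(10q^2)$. By Lemma \ref{small-c} we can write
$f_1f_2=Bm_*+c+g$ with $c<\min(\eta,\kappa/2)$. Let $\omega\leq1$ be a compact
weight equal to 1 on all progressions which meet $Q$, and put
\[
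\mu_*=(1-\eta)\omega m_*,\qquad C_1=2+\sup\frac{B\mu_*}\rho,\qquad
C_2=21C_0C_1,
\]
\[
t=13\log\frac{[\mu_*]+1}\eta.
\]
Choose a closed ball $Q'\supset Q$, centred at 0, so large that
\begin{equation}\label{e.far}
|f_1f_2-q^{-2}|\leq\kappa\quad\hbox{and}\quad(2t+1)C_1\rho\leq\kappa
\quad\hbox{outside }Q',
\end{equation}
and that $J=\int_{\rr^d\setminus Q'}\rho^3$ satisfies
$C_1\kappa^{-4}t^2C_2^2J<\eta/20$. Let $Q''$ be a larger concentric closed ball
with $|Q''\setminus Q'|<\eta/20$. Let $0\leq\beta\leq1$ be smooth, equal to 1
on $Q'$, and supported in $Q''$. We write
\[
\|v\|_*=\Big(\int_{\rr^d\setminus Q''}v^4\rho\Big)^{1/4}.
\]

Let $\mu_0$ be the sum of $\mu_*$ and a small multiple of a compact weight
which equals 1 on all progressions meeting $Q''$. We take the multiple so small
that $[\mu_0]<[\mu_*]+1$, $\sup B\mu_0/\rho<C_1$, and $m_0=m_*-\mu_0$ is
positive. Next fix $0<\delta\leq\kappa$ with $\delta|Q'|<\eta/20$. The last
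parameter $\tau\in(0,1)$ will be small in terms of all the preceding ones.

We will construct functions $v_n\in\calh$, compact weights $\mu_n$, positive
weights $m_n$, and finite sums of sheets $T_n$, starting from $v_0=T_0=0$, so
that $f^n=f[v_n]$ has the following properties:

\smallskip
(a) $f_1^nf_2^n=B\mu_n+Bm_n+T_n+c+g_n$ with $\|g_n\|_\cala<c$, and the other
products of $f^n$ are good;

\smallskip
(b) $B\mu_n>0$ on $Q''$, $\ \sup_{\rr^d\setminus Q''}B\mu_n/\rho<C_1$, and
$\sup_QBm_n<\eta$;

\smallskip
(c) $T_n\leq2n\tau C_1\rho$ outside $Q''$, and $\int_QT_n\leq n\tau^2$;

\smallskip
(d) $\|v_n\|_*^2\leq n\tau C_2J^{1/2}$;

\smallskip
(e) $[\mu_n]\leq e^{-n\tau/13}[\mu_0]$.

\smallskip\noindent
These hold for $n=0$. By (a) and Lemma \ref{sheets}(i), $f^n$ is admissible. In
particular, $B\mu_n\leq f_1^nf_2^n\leq1$.

\begin{lemma}\label{round}
Let $\tau$ be sufficiently small, independently of $n$. If (a)--(e) hold for $n$
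and $[\mu_n]\geq\eta$, then they can be satisfied for $n+1$, with
$v_{n+1}-v_n$ in any given weak neighbourhood of 0.
\end{lemma}

The lemma implies the theorem. Indeed, by (e) we reach $[\mu_n]<\eta$ for some
$n\leq t/\tau+1$, and we can keep $f^n$ in the prescribed neighbourhood of $f$.
If $\tau\leq\eta/(t+1)$, then (\ref{e.mass}) and (a)--(c) give
\[
\int_Qf_1^nf_2^n\leq(C_Q+3|Q|+1)\eta.
\]

\noindent{\it Proof of Lemma \ref{round}.}
By (e) we have $n\tau\leq t$. From now on we omit the index $n$, so that $f$
stands for $f^n$.

\medskip\noindent{\bf The set to be avoided.}
Let $Z$ be the union of the closure of $Q''\setminus Q'$ and the sets
\[
\{x\in Q':\ B\mu(x)\leq\delta\},\qquad\{x\notin Q'':\ |v(x)|\geq\kappa\}.
\]
Then $Z$ is compact, and by (b) and (d)
\[
\int_ZB\mu\leq|Q''\setminus Q'|+\delta|Q'|+C_1\kappa^{-4}\|v\|_*^4<\eta/5.
\]
Outside $Q''\cup Z$ we have $f_1f_2\geq q^{-2}-\kappa-2|v|\geq7\kappa$, so that
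$Bm\geq5\kappa$ by (a)--(c) and (\ref{e.far}). Thus
\begin{equation}\label{e.room}
B\mu\geq\delta\hbox{ on }Q'\setminus Z,\quad
Bm\geq\delta\hbox{ outside }Q'\cup Z,\quad
f_1,f_2\geq\delta\hbox{ outside }Z.
\end{equation}
Take a test function $\phi\geq1_Z$ with $\int\phi\,B\mu<\eta/4$, and let
$\zeta=\Theta(S\phi)$. Then $\zeta$ vanishes on every progression which meets
$Z$, and by (\ref{e.mass})
\[
[\zeta\mu]\geq[\mu]-\eta/2\geq[\mu]/2.
\]

\medskip\noindent{\bf Absorbers and sheets.}
By Lemma \ref{small-c}, each of the other products $\Pi$ has a representation
$\Pi=Bm_\Pi+c_\Pi+g_\Pi$ with $Bm_\Pi\geq\Pi/2$. Let $\chi_1$ be a smooth
$2\pi$-periodic function with values in $[0,\frac12]$ and mean $\frac15$, whose
support lies in $(0,\pi)+2\pi\zz$. Put
\[
\chi(u)=\chi_1(Ru_1^2),\qquad\chi'(u)=\chi_1(Ru_1^2+\pi),
\]
where $u_1$ is the first coordinate of $u$. These functions are even and have
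disjoint supports. By the Riemann--Lebesgue lemma, both tend weakly to
$\frac15$ as $R\to\infty$. For any weight, its sections at the points
$x\in\rr^d$ form a precompact subset of $L^1(U)$. Hence we may fix $R$ so that
\[
B(\chi\mu)\geq\tfrac16B\mu\hbox{ on }Q'',\qquad
B(\chi m)\geq\tfrac16Bm,\qquad B(\chi m_\Pi)\geq\tfrac1{12}\Pi,
\]
and so that the compact weight $\tilde\mu=\tau\chi'\zeta\mu$ has mass at least
$\tau[\mu]/12$.

Let $\Omega=\supp\chi$. To the product $f_1f_2$ we attach the absorbers
$(\chi\mu,\beta)$ of type (I) and $(\chi m,1-\beta)$ of type (II). To each other
product $\Pi$ we attach the absorber $(\chi m_\Pi,1)$ of type (II). Choose
$\gamma>0$ so that all of them have level $2\gamma$. When $f$ is replaced by
$f[w]$, each product changes by $Fw+\eps w^2$. The pair $(F,\eps)$ equals
$(f_2-f_1,-1)$ for $f_1f_2$, $(2f_1,1)$ for $f_1^2$, and $(-2f_2,1)$ for
$f_2^2$. For $k\geq3$ it equals $(f_k,0)$ for $f_1f_k$ and $(-f_k,0)$ for
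$f_2f_k$. The remaining products do not change.

In the rest of the proof, $o(1)$ denotes an error which can be made as small as
we wish by the choices that follow. By Lemma \ref{sheets}(ii), there are sheets
$P_1,\dots,P_L$, with profiles $b_i$ and foci $o_i$, such that
\[
\Big\|B\tilde\mu-\sum P_i\Big\|_\cala=o(1),\qquad
\sum P_i\leq\tau B\mu+\tau\rho,
\]
\[
P_i\leq c_0\gamma^2,\qquad C_0P_i\leq(\delta/400)^2.
\]
They vanish on $Z$, and their profiles vanish for $u$ near $\Omega$. By (b),
\begin{equation}\label{e.sumP}
\sum P_i\leq2\tau C_1\rho\hbox{ outside }Q'',\qquad
\sum P_i\leq C_3\tau\rho\hbox{ everywhere},
\end{equation}
where $C_3$ depends only on $C_1$ and $Q''$. We require
$C_3\tau\leq\delta^2/100$.

\medskip\noindent{\bf Adding the oscillations.}
We define $y_0=0$ and $y_i=y_{i-1}+w_i$ inductively. Given $y_{i-1}\in\calh$,
let $Z_i$ be the compact set where $|y_{i-1}|\geq\delta/200$. Take a test
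function $\phi_i\geq1_{Z_i}$ with $\int\phi_iP_i=\int_{Z_i}P_i+o(1)$, and a
small $\eta_i>0$. Put
\[
a_i(s,u)=\sqrt{b_i}\,\big(1-\Theta(b_i/\eta_i)\big)\,
\Theta\big(S\phi_i(o_i+su,u)\big).
\]
This function is smooth, and $0\leq b_i-a_i^2\leq2b_iS\phi_i+\eta_i$. The sheet
$P_i'$ with focus $o_i$ and profile $a_i^2$ vanishes on $Z\cup Z_i$. The
difference $P_i-P_i'$ is also a sheet, and by (\ref{e.sheet})
\begin{equation}\label{e.loss}
\int_Q(P_i-P_i')\leq2C_Q\int_{Z_i}P_i+o(1).
\end{equation}
Apply Theorem \ref{exchange} to $P_i'$ and the current absorbers, with the
pairs $(F,\eps)$ belonging to $f[y_{i-1}]$. We take $w_i$ and the new absorbers
sufficiently far along the sequences which it provides.

We must check that the hypotheses of Theorem \ref{exchange} persist. By
(\ref{e.w}), $|w_i|\leq\delta/400+o(1)$ everywhere and $w_i=o(1)$ on
$Z\cup Z_i$. Therefore
\[
|y_i|\leq\delta/100\hbox{ everywhere},\qquad y_i=o(1)\hbox{ on }Z.
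\]
In particular $|F|\leq3$ at every step. If $d=2$, then
$F=f_2-f_1-2y_i\in\calh$. Let $(\alpha,\beta')$ be one of the initial absorbers,
attached to a product $\Pi$, which may now be $f_1f_2$. After $i$ steps,
$B\alpha$ has changed by
\begin{equation}\label{e.change}
\beta'\Big(\Pi(f[y_i])-\Pi(f)-\eps\sum_{k\leq i}P_k'\Big)+o(1),
\end{equation}
where the error is small in $\cala$. This change is $o(1)$ on $Z$ and where
$\beta'=0$. At the remaining points we use (\ref{e.room}). If $\Pi=f_1f_2$, then
$B\alpha\geq\delta/6$ there, and (\ref{e.change}) is at least
$-\delta/50-o(1)$. For the other products $B\alpha\geq\Pi/12$, and
(\ref{e.change}) is at least $-3\Pi/100-o(1)$; for the squares this uses
$\sum P_k\leq\delta^2/100$. In every case $B\alpha$ loses less than half of its
initial value on the relevant set. So the absorbers keep level $\gamma$, and
the construction can be continued up to $i=L$.

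\medskip\noindent{\bf A fourth moment estimate.}
Let $H(y,V)=y^4+8y^2V+4V^2$. From the inequality
\begin{equation}\label{e.quartic}
(y+w)^4\leq y^4+4y^3w+8y^2w^2+3w^4
\end{equation}
we get, for $V\geq0$ and $w^2\leq r$,
\[
H(y+w,V)\leq H(y,V+r)+(4y^3+16yV)w.
\]
We apply this with $y=y_{i-1}$, $w=w_i$, $V=V_i=C_0\sum_{k>i}P_k$ and
$r=\max(w_i^2,C_0P_i)$, and integrate against a fixed function
$0\leq\psi=O(\rho)$. As $w_i$ runs through the sequence in (\ref{e.w}), the
linear term tends to 0, since $\rho^{5/2}$ is integrable. At the same time $r$
stays $O(\rho)$ and converges to $C_0P_i$. By dominated convergence,
\[
\int\psi H(y_i,V_i)\leq\int\psi H(y_{i-1},V_{i-1})+o(1).
\]
We impose this for the finitely many functions
$\psi=P_1,\dots,P_L$ and $\psi=\rho1_{\rr^d\setminus Q''}$, all of which were
fixed before the $w_i$. For these functions and all $i$ we obtain
\begin{equation}\label{e.moment}
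\int\psi\,y_i^4\leq4\int\psi\,V_0^2+o(1).
\end{equation}

\medskip\noindent{\bf Verification of (a)--(e).}
Let $\alpha_1$ and $\alpha_2$ be the final weights obtained from $\chi\mu$ and
$\chi m$. We put
\[
v_{n+1}=v+y_L,\qquad T_{n+1}=T+\sum(P_i-P_i'),
\]
\[
\mu_{n+1}=(1-\chi)\mu-\tilde\mu+\alpha_1,\qquad
m_{n+1}=(1-\chi)m+\alpha_2.
\]
Then $\mu_{n+1}\geq\mu/2$ is compact and $m_{n+1}\geq m/2$ is positive. Adding
(\ref{e.change}) for the two absorbers attached to $f_1f_2$, we see that the
identity in (a) holds with $\|g_{n+1}-g_n\|_\cala=o(1)$. For another product
$\Pi$, with final weight $\alpha_\Pi$, we have
\[
\Pi(f[y_L])=B\big((1-\chi)m_\Pi+\alpha_\Pi\big)+c_\Pi+g_\Pi+o(1)
+\eps\sum P_i',
\]
where $\eps\in\{0,1\}$ and the error is small in $\cala$. This function is
good, so (a) is proved.

Outside $Q''$ we have $\beta=0$, so the last assertion of Theorem
\ref{exchange} gives $B\mu_{n+1}\leq B\mu+o(1)\rho$. On $Q$ we have $1-\beta=0$,
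so $Bm_{n+1}=Bm+o(1)$. Together with $\mu_{n+1}\geq\mu/2$, this proves (b).

The first part of (c) follows from (\ref{e.sumP}). By (\ref{e.loss}),
Chebyshev's inequality, (\ref{e.moment}) and (\ref{e.sumP}),
\begin{align*}
\sum_i\int_Q(P_i-P_i')
&\leq2C_Q\Big(\frac{200}\delta\Big)^4\sum_i\int P_i\,y_{i-1}^4+o(1)\\
&\leq8C_Q\Big(\frac{200}\delta\Big)^4C_0^2C_3^3\,\tau^3\int\rho^3+o(1).
\end{align*}
The coefficient of $\tau^3$ depends on neither $n$ nor $\tau$. For small $\tau$
the right side is therefore less than $\tau^2$, which completes the proof of
(c).

By (\ref{e.moment}) and (\ref{e.sumP}) again,
$\|y_L\|_*^2\leq5C_0C_1\tau J^{1/2}$. Since $y_L$ can be taken arbitrarily
small in the weak topology, (\ref{e.quartic}) and the Cauchy--Schwarz inequality
give
\[
\|v+y_L\|_*^4\leq\big(\|v\|_*^2+4\|y_L\|_*^2\big)^2+o(1).
\]
This implies (d), because $C_2=21C_0C_1$. Finally,
\[
[\mu_{n+1}]=[\mu]-[\tilde\mu]+o(1)\leq(1-\tau/12)[\mu]+o(1),
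\]
and (e) follows. This proves Lemma \ref{round}, and with it Theorem
\ref{saturation}.
\qed

\end{document}
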